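# The lifetime of the neural field approximation for Hawkes processes on random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long $N$ nonlinear Hawkes processes on a random graph of degree $d=N\rho_N\to\infty$ stay near an attractor of their neural field limit. The memory kernel need not be exponential, and the limit may be multistable or oscillatory. In $L^1$, exit and transition times obey an Arrhenius law whose exponent does not depend on the dilution; for bounded rates this needs only $d\to\infty$. In $L^2$ there is a phase transition at $\rho_N\asymp(\log N)^{-2}$. Below it, a burst of a single neuron ends the approximation much earlier. We compute the sharp exponent on both sides and in the critical window. This settles two questions of Agathe-Nerine, on the optimal dilution and the optimal time scale.

## 1. Introduction

Let $I=[0,1]$ and $x_i=i/N$, and let $W:I^2\to[0,1]$ be continuous and not identically zero. Each edge $j\to i$ is present ($\xi_{ij}=1$) independently with probability $\rho_NW(x_i,x_j)$, where $\rho_N\in(0,1]$. Put $d=N\rho_N$ and $A=\xi/d$. Given the graph and independent unit Poisson random measures $\pi_i$, define

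$$Z_i(t)=\int_0^t\!\!\int_0^\infty \mathbf 1_{z\le\lambda_i(s)}\,\pi_i(ds,dz),\qquad \lambda_i(t)=f_t\big(x_i,X_i(t-)\big),$$

$$X(t)=AY(t),\qquad Y_j(t)=\int_{(0,t]}h(t-s)\,dZ_j(s).$$

We identify vectors with step functions on $I$, so $\|y\|_q^q=N^{-1}\sum_i|y_i|^q$. On bounded time intervals, $X$ converges to the solution of a neural field equation [9, 7, 2]. We ask how long this description remains valid.

**Previous results.** To our knowledge, the best result for this model is due to Agathe-Nerine [1]. For an exponential kernel and a globally subcritical rate, she proves that $X$ stays $L^2$-close to equilibrium up to any polynomial time. She assumes $d\ge N^{3/4+\delta}$, or $d\gg N^{1/2}$ for bounded rates. She suggests that these conditions are not optimal, and conjectures that stability persists up to times $e^{o(N)}$. Coppini [8] had proved stability on that scale for Kuramoto oscillators.

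Bumps and travelling waves have since been treated on polynomial time scales, with exponential memory and no random graph [3, 15]. Large deviation principles on bounded time intervals are known for mean-field Hawkes processes [11] and for Markovian systems on diluted graphs [17, 16, 4]. For a Markovian neuron model on the complete graph, [14] proves exponential lower bounds on the lifetime and asymptotic exponentiality of exit times, without identifying the exponent.

**What is new.** Theorem 1 gives the exact exponent of exit and transition times for non-Markovian networks on diluted graphs. Theorem 2 gives the exact $L^2$ lifetime and its phase transition. Corollary 3 shows that the theorem of [1] holds if and only if $d\to\infty$, and that the conjecture of [1] holds if and only if $\liminf\rho_N\log^2N>0$.

The excursion argument follows the scheme of Freidlin and Wentzell [10]. The $\infty\to1$ norm was used for diffusions on graphs in [17, 8]. The main additional work is to control the localisation of activity on few neurons for exponentially long times.

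## 2. Results

Let $T_Wg(x)=\int W(x,y)g(y)\,dy$, with spectral radius $r_W$ on $C(I)$. Unless stated otherwise we assume $d\to\infty$ and the following.

- **(H1)** $h\not\equiv0$ is continuous on $[0,\infty)$, of any sign, and $|h(t)|\le C(1+t)^{-2-\gamma}$ for some $\gamma>0$.
- **(H2)** $f_t(x,u)$ is jointly continuous, uniformly Lipschitz in $u$, and bounded below by a positive constant. It converges uniformly to $f(x,u)$ as $t\to\infty$.
- **(H3)** $f_t(x,u)\le a+b|u|$, with $b\|h\|_1r_W<1$.

Hypothesis (H3) restricts only the growth at infinity. Bounded rates satisfy it with $b=0$, however steep they are.

The results are quenched: they hold for almost every sequence of graphs. "Whp" means that the probability $\mathbf P$, conditional on the graph, tends to 1.

### Histories and action

A *history* is a positive Radon measure on $(-\infty,0]\times I$, representing past spikes. Let $\mathcal H_R$ be the set of histories with $\mu((t,t+1)\times I)\le R$ for all real $t$, and let $\mathcal H=\bigcup_R\mathcal H_R$. We metrise vague convergence by
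$$D(\mu,\nu)=\sum_k2^{-k}\Big(1\wedge\Big|\int g_k\,d(\mu-\nu)\Big|\Big),$$
with suitable continuous compactly supported $g_k$. Each $\mathcal H_R$ is compact, and the *profile*
$$u[\mu](x)=\int h(-s)W(x,y)\,\mu(ds,dy)$$
defines a continuous map $\mathcal H_R\to C(I)$.

For a finite measure $m$ on $[0,T]\times I$, let $\mu^m_t$ be the restriction of $\mu+m$ to times $\le t$, shifted by $-t$. If $m$ has a density $p\ge 0$, called a *control*, its action is
$$S_T(\mu,p)=\int_0^T\!\!\int_I\ell\Big(p(t,x)\,\Big|\,f\big(x,u[\mu^p_t](x)\big)\Big)dx\,dt,\qquad \ell(p|\lambda)=p\log\frac p\lambda-p+\lambda .$$
Otherwise the action is infinite.

Zero action is the neural field equation $p=f(\cdot,u[\mu_t^p])$. It defines a semiflow $\Phi_t$. The limit of the network is the solution $\bar\mu_t$ with $f_t$ in place of $f$ and empty initial history. Put $\bar X_t=u[\bar\mu_t]$.

An *attractor* is a set $\mathcal A\subset\mathcal H$ with two properties:

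- it is the $\omega$-limit set of one of its points;
- for each $R$ there is $\eta>0$ such that $D(\Phi_t\mu,\mathcal A)\to0$ uniformly over $\mu\in\mathcal H_R$ with $D(\mu,\mathcal A)\le\eta$.

Asymptotically stable equilibria and periodic orbits are examples. We fix an attractor with $D(\bar\mu_t,\mathcal A)\to0$. Let $\mathcal B=\{\mu:D(\Phi_t\mu,\mathcal A)\to0\}$ be its basin, and let $\mathcal U=u[\mathcal A]$. Define the quasipotential, the reachable sets and the barrier height by

$$V(O)=\inf\{S_T(\nu,p):\nu\in\mathcal A,\ T\ge0,\ u[\nu^p_T]\in O\},$$

$$\mathcal R_v=\overline{\{\nu_T^p:\nu\in\mathcal A,\ T\ge 0,\ S_T(\nu,p)\le v\}},\qquad v_*=\sup\{v:\mathcal R_v\subset\mathcal B\}.$$

These objects do not depend on $\rho_N$. For $q\in\{1,2\}$ put
$$V_q(r)=V\big(\{u:\operatorname{dist}_q(u,\mathcal U)\ge r\}\big),\qquad \tau_q(\varepsilon)=\inf\{t\ge t_0:\operatorname{dist}_q(X(t),\mathcal U)>\varepsilon\}.$$
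Here $t_0$ is any fixed time with $\sup_{t\ge t_0}\operatorname{dist}_q(\bar X_t,\mathcal U)<\varepsilon$.

Call $\varepsilon$ *regular* if $V_q$ is continuous at $\varepsilon$ and $V_q(\varepsilon)<v_*$. By monotonicity and Lemma 5, all small $\varepsilon>0$ outside a countable set are regular.

### The Arrhenius law

Let $O\subset L^1(I)$ be open, with $\delta$-neighbourhood $O^\delta$, and put $V^-(O)=\lim_{\delta\downarrow0}V(O^\delta)$. To treat transitions to other basins, we use the following condition, which excludes intermediate traps.

**(E)** From every history outside $\mathcal B$, a profile in $O$ can be reached with arbitrarily small action.

**Theorem 1.** *Assume that $b=0$, or that $d\ge N^c$ for some $c>0$. Suppose $\inf_{t\ge t_0}\operatorname{dist}_1(\bar X_t,O)>0$, and let $\tau_O=\inf\{t\ge t_0:X(t)\in O\}$. If $V(O)<v_*$ or (E) holds, then for all $v<V^-(O)$ and $v'>V(O)$,*
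$$e^{vN}\le\tau_O\le e^{v'N}\qquad\text{whp.}$$
*In particular, $N^{-1}\log\tau_1(\varepsilon)\to V_1(\varepsilon)>0$ in probability for every regular $\varepsilon$.*

**Example (bistable switching).** Take $W\equiv1$, $h(t)=e^{-\alpha t}$ and a bounded rate $f(u)$. Suppose $f(u)-\alpha u$ has exactly three zeros $u_-<u_0<u_+$ and changes sign at each. Profiles are constants obeying $\dot u=\int p\,dx-\alpha u$. The limit converges to $u_-$, and (E) holds for a small ball $O$ around $u_+$.

On $(u_-,u_0)$, let $\vartheta(u)>0$ solve $f(u)(e^\vartheta-1)=\alpha u\vartheta$, and set $\vartheta=0$ elsewhere. Then $\ell(p|f)\ge\vartheta p-f(e^\vartheta-1)=\vartheta(p-\alpha u)$. Equality holds for $p=fe^\vartheta$, which makes $u$ increase on $(u_-,u_0)$. Hence, however slowly $d$ diverges,
$$\frac1N\log\tau_O\longrightarrow\int_{u_-}^{u_0}\vartheta(u)\,du .$$

### The $L^2$ lifetime

Let $\Delta$ be the largest out-degree, and let $\beta\in[0,1]$ be a growth exponent for the rate. Define
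$$K=\frac{d}{\|h\|_\infty}\sqrt{\frac N\Delta},\qquad L=(1-\beta)\log K+\beta\log d,\qquad B_N=KL,$$

$$E_N(\varepsilon)=\inf_{0\le r\le\varepsilon}\Big\{NV_2(r)+B_N\sqrt{\varepsilon^2-r^2}\Big\}.$$

A burst of $K$ spikes from the best-connected neuron moves $X$ by one unit in $L^2$. Each of these spikes will cost $L$.

**Theorem 2.** *Let $h\ge0$, let $\varepsilon$ be regular, and let $\delta>0$. In (i) and (ii), if $\beta>0$, assume also $d/\log N\to\infty$.*

*(i) If $f_t(x,u)\le C(1+u)^\beta$ for $u\ge0$, then $\log\tau_2(\varepsilon)\ge(1-\delta)E_N(\varepsilon)$ whp.*

*(ii) Suppose $f_t(x,u)\ge c(1+u)^\beta$ for $u\ge0$, and either $\beta=0$ or $\min_x\int W(x,y)\,dy>0$. Then $\log\tau_2(\varepsilon)\le(1+\delta)E_N(\varepsilon)$ whp.*

*(iii) For every rate satisfying (H2)–(H3) and every $d\to\infty$, whp*
$$\sqrt{Nd}\,(\log N)^{-3}\le\log\tau_2(\varepsilon)\le C\sqrt{Nd}\,\log N.$$

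Put $w_*=\max_y\int W(x,y)\,dx$. If $d\gg\log N$, then $\Delta\sim w_*d$. When (i) and (ii) both apply, there are three regimes.

| Limit of $\rho_N\log^2N$ | Asymptotics of $\log\tau_2(\varepsilon)$ |
|---|---|
| $\infty$ | $NV_2(\varepsilon)$ |
| $c\in(0,\infty)$ | $N\inf_r\{V_2(r)+\kappa\sqrt{\varepsilon^2-r^2}\}$, with $\kappa=\sqrt{c/w_*}/\max h$ |
| $0$ | $\varepsilon B_N$ |

For example, take the subcritical linear model on an Erdős–Rényi graph, with $h(t)=e^{-\alpha t}$. For $\log N\ll d\ll N/\log^2N$,
$$\log\tau_2(\varepsilon)\sim\varepsilon\sqrt{Nd}\,\log d .$$

**Corollary 3 (the subcritical case).** *Let $h\ge0$, and let $f_t$ be $b$-Lipschitz in $u$ with $b\|h\|_1r_W<1$. Then there is a globally attracting equilibrium, with profile $X_\infty$, and $v_*=\infty$. For an arbitrary sequence $\rho_N$, say that stability holds up to $T_N$ if $\tau_2(\varepsilon)>T_N$ whp for every $\varepsilon>0$.*

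*(a) Stability holds up to all polynomial times if and only if $N\rho_N\to\infty$. It then holds up to $\exp(N^{1/2-\delta})$ for every $\delta>0$.*

*(b) Stability holds up to all times $e^{o(N)}$ if and only if $\liminf\rho_N\log^2N>0$.*

## 3. Controlled paths

For every $\eta>0$,
$$|p-\lambda|\le\eta\lambda+C_\eta\,\ell(p|\lambda).\tag{1}$$

For $\varrho>r_W$, the function $w=\sum_{k\ge0}\varrho^{-k}(T_W^*)^k1$ is continuous and satisfies
$$w\ge1,\qquad T_W^*w\le\varrho w.\tag{2}$$
The series converges because $W\le1$ gives $\|(T_W^*)^k1\|_\infty\le\|T_W^{k-1}\|$. The same construction works for $T_W$.

**Lemma 4.** *Fix $R$ and $v$. Let $\mu,\nu\in\mathcal H_R$ and $S_T(\mu,p)\le v$.*

*(a) We have $\mu^p_t\in\mathcal H_{R'}$ for $t\le T$, where $R'$ does not depend on $T$.*

*(b) There is a modulus of continuity $\omega$, independent of $T$, with*
$$|S_T(\nu,p)-S_T(\mu,p)|+\sup_{t\le T}D(\nu^p_t,\mu^p_t)\le\omega(D(\mu,\nu)).$$

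*(c) For fixed $T$, $\sup_{t\le T}D(\mu^p_t,\Phi_t\nu)\to0$ uniformly as $S_T(\mu,p)+D(\mu,\nu)\to0$.*

*Proof.* (a) Let $\mathsf m=\sup_t\int_{(t,t+1)\times I}w\,d(\mu+p)$, which is finite. By (1), (2), (H3) and Fubini's theorem,
$$\mathsf m\le C(R+1+v)+(1+\eta)b\varrho\|h\|_1\mathsf m.$$
Choose $\eta$ and $\varrho$ so that the last coefficient is below 1.

(b) The difference $u[\mu^p_t]-u[\nu^p_t]$ does not depend on $p$. It is bounded by $C(1+t)^{-1-\gamma}$, and it tends to zero locally uniformly as $D(\mu,\nu)\to0$. So the sum of its suprema over the intervals $[k,k+1]$ tends to zero. The bound on actions now follows from (a) and
$$|\ell(p|f(x,u))-\ell(p|f(x,u'))|\le C(1+p)|u-u'|.$$
The same reasoning applies to each test function $g_k$, and so to $D$.

(c) Let $p'$ be the zero-action control from $\nu$, and put $e(t)=\int_0^t\|p-p'\|_1$. By (1),
$$e(t)\le C\eta+C_\eta S_T(\mu,p)+o(1)+C\int_0^te(s)\,ds .$$
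Apply Gronwall's lemma and (b). ∎

In particular, $\Phi_t$ is continuous on each $\mathcal H_R$. The sets $\mathcal A$ and $\mathcal R_v$ are compact subsets of some $\mathcal H_{R}$, and $\Phi_t\mathcal A=\mathcal A$.

**Lemma 5.**

*(a) The set $\mathcal B\cap\mathcal H_R$ is open in $\mathcal H_R$, and attraction is uniform on its compact subsets.*

*(b) As $v\downarrow0$, $\sup_{\mu\in\mathcal R_v}D(\mu,\mathcal A)\to0$. Moreover $v_*>0$, $0<V_q(r)<\infty$ for $r>0$, and $V_q(0+)=0$.*

*(c) Let $O$ be open in $L^q$, let $v>V(O)$, and let $\mu\in\mathcal B$. There are arbitrarily large $T$ and continuous controls $p>0$ with $S_T(\mu,p)<v$ and $u[\mu^p_T]\in O$.*

*(d) Under (E), such a control exists, for some $T$, from every $\mu\in\mathcal H$. Also $V(O)\le v_*$.*

*Proof.* (a) This follows from the definition of an attractor and Lemma 4(a,c).

(b) Choose $R$ with $\mathcal R_1\subset\mathcal H_R$, and a small $\eta$. Choose $T_0$ such that, for $t\ge T_0$, $\Phi_t$ maps the $\eta$-neighbourhood of $\mathcal A$ in $\mathcal H_R$ to within $\eta/2$ of $\mathcal A$. For small $v$, a path of action at most $v$ follows the flow to within $\eta/2$ for time $2T_0$.

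Cut a path from $\mathcal A$ into pieces with lengths in $[T_0,2T_0]$. By induction its endpoint is within $\eta$ of $\mathcal A$. Paths shorter than $T_0$ are handled by invariance of $\mathcal A$. This proves the first claim, and hence $v_*>0$ and $V_q(r)>0$.

Next, let $\Phi_T\nu\in\mathcal A$ maximise $\int u[\cdot]\,dx$ over $\mathcal A$, with $\nu\in\mathcal A$ and $T$ large. Adding $\delta h(T-t)$ to its control strictly increases this integral, at cost $O(\delta^2)$. So $V_q(0+)=0$. Adding a large multiple of $h_+(T-t)$ or $h_-(T-t)$ shows that $V_q$ is finite.

(c) Pick a path of action less than $v$ from some $\nu\in\mathcal A$ to $O$. Let $\nu_0\in\mathcal A$ have $\omega$-limit set $\mathcal A$. Build a control in three stages.

1. Follow the flow from $\mu$, for as long as desired, until it is within $\eta$ of some $\Phi_s\nu_0$.
2. Choose $s'>s$ with $D(\Phi_{s'}\nu_0,\nu)\le\eta$, and copy the control of that orbit on $[s,s']$.
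3. Copy the chosen control from $\nu$.

By Lemma 4(b), stage 2 costs at most $\omega(\eta)$, whatever its duration, and ends within $\eta+\omega(\eta)$ of $\nu$. For small $\eta$, the full path therefore ends in $O$ with action less than $v$.

Finally, truncation and mollification give positive continuous $p_n\to p$ in $L^1$ with $\int p_n\log p_n\to\int p\log p$. The profiles converge uniformly, so the actions converge.

(d) The first claim follows from (c), (E) and the same smoothing. If $v>v_*$, then $\mathcal R_v$ contains a history outside $\mathcal B$. By Lemma 4(b), the control given by (E) also works from nearby endpoints of paths of action at most $v$. So $V(O)\le v$. ∎

## 4. The graph

Let $\bar A=\mathbb EA=(W(x_i,x_j)/N)_{ij}$. We use one external estimate [13, Theorem 5.2]. Suppose an undirected graph on $n$ vertices has independent edges of probability at most $d'/n$, where $d'\ge c\log n$. Then its centred adjacency matrix has norm at most $C\sqrt{d'}$ with probability at least $1-n^{-2}$.

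We also use an elementary bound. If a nonnegative matrix $P$ has row sums $\mathsf r$ and column sums $\mathsf c$, then
$$\|P\|_{4q\to q}\le\max(\|\mathsf r\|_{2q},\|\mathsf c\|_{2q}),\qquad q\ge1.\tag{3}$$
Indeed, Jensen's inequality gives $|Py|_i^q\le \mathsf r_i^{q-1/2}(P|y|^{2q})_i^{1/2}$. Then apply Cauchy–Schwarz twice.

**Lemma 6.** *Fix $\varrho>r_W$. Almost surely, the following hold for large $N$.*

*(a) $\|A-\bar A\|_{\infty\to1}\le6/\sqrt d$ and $\|A-\bar A\|_{2\to2}\le C\sqrt{d+\log N}/d$.*

*(b) The $s$-th largest in-degree and out-degree are at most $2d+4\log(eN/s)$. Also $\Delta\ge cd$.*

*(c) $\|A-\bar A\|_{16\to2}\to0$.*

*(d) If $d/\log N\to\infty$, then $\max_i|(Ag)_i-T_Wg(x_i)|\to0$ for each continuous $g$, and likewise for the transposes. All row and column sums of $A^r$ are at most $C\varrho^r$, for all $r\ge0$.*

*(e) If $d\le\log^2N$, then $\|A^r\|_{64\to16}\le C\varrho^r$ and $\|A^r\|_{2\to2}\le C\varrho^r\log N$, for all $r\ge0$.*

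*Proof.* All exceptional probabilities below are summable in $N$.

(a) For sign vectors $y,y'$, Bernstein's inequality bounds the probability of $y^\top(\xi-\mathbb E\xi)y'>6N\sqrt d$ by $e^{-6N}$. Take a union bound over the $4^N$ pairs. For the second estimate, apply the cited theorem to the bipartite graph with biadjacency matrix $\xi$.

(b) The degree sum of a fixed set of size $s$ exceeds $2ds+z$ with probability at most $e^{-z}$. Take $z=s\log(eN/s)+3\log N\le4s\log(eN/s)$ and a union bound. By (a) there are at least $cNd$ edges, so $\Delta\ge cd$.

(c) By (b) and (3), $\|A-\bar A\|_{12\to3}\le C$. Interpolate with the first estimate in (a) by the Riesz–Thorin theorem.

(d) The first claim follows from Bernstein's inequality. For the second, apply the first to the weights (2) for some $\varrho_0\in(r_W,\varrho)$, and iterate.

(e) By (3) and Schur's test, it suffices to show that the column sums $\mathsf c_r$ of $A^r$ satisfy
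$$\|\mathsf c_r\|_{32}\le C\varrho^r,\qquad\|\mathsf c_r\|_\infty\le C\varrho^r\log N.\tag{4}$$
Rows are treated in the same way. Note that $d^r\mathsf c_r(j)$ counts the walks of length $r$ starting from $j$. We use the standard idea that small neighbourhoods contain very few cycles; compare [5].

Fix $r_W<\varrho_0<\varrho_1<\varrho$, and take $w$ from (2) for $\varrho_0$. Put $r_0=\lfloor\sqrt{\log N}\rfloor$ and $n_0=\lceil e^{r_0}\rceil$. Partition the vertices into blocks with sizes in $[n_0,2n_0]$.

*Growth of neighbourhoods.* For a set $J$, let $J_k$ be the set of vertices at directed distance $k$ from $J$, and let $w(J_k)=\sum_{i\in J_k}w(x_i)$. Given the breadth-first exploration up to $J_k$,
$$\mathbb E\,e^{\theta w(J_{k+1})}\le e^{\theta\varrho_1d\,w(J_k)}\qquad(0\le\theta\le\theta_0),$$
for a constant $\theta_0>0$. So $\exp(\theta_0w(J_k)/(\varrho_1d)^k)$ is a supermartingale. The maximal inequality and a union bound give
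$$|J_k|\le C(\varrho_1d)^k\,\Theta_s,\qquad \Theta_s=s\log(2en_0/s)+\log N,$$
for all $k$ and all subsets $J$ of a block, where $s=|J|$.

*Few cycles.* Explore a whole block to depth $r_0$. On the event in (b), only $N^{o(1)}$ vertices are discovered. The probability of finding three edges that lead to already discovered vertices is therefore $N^{-3+o(1)}$. So, for every block, the explored subgraph has at most two vertices of in-degree greater than one, and their in-degrees are at most three.

*Counting walks.* Consider a walk of length $r\le r_0$ from $J$ that enters these exceptional vertices $k$ times. Erasing loops shows that its endpoint is within distance $r-(k-2)_+$ of $J$. Tracing backwards, there are at most $3^k$ such walks with a given endpoint. The total number of walks of length $r$ from $J$ is thus at most
$$C\Theta_s\sum_{k\ge0}3^k(\varrho_1d)^{r-(k-2)_+}\le C\Theta_s(\varrho_1d)^r .$$
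So the $s$-th largest entry of $\mathsf c_r$ in each block is at most $C\varrho_1^r\Theta_s/s$. This gives (4), with $\varrho_1$, for $r\le r_0$. For $r>r_0$, submultiplicativity gives $\|\mathsf c_r\|_\infty\le(C\log N)^{\lceil r/r_0\rceil}\varrho_1^r\le\varrho^r$. ∎

By (b), we have $c\sqrt{N/\log N}\le K\le C\sqrt{Nd}$ and $1\ll L\le C\log N$.

## 5. Spike counts over long times

For bounded deterministic $g_i(t)$ with compact support in time,
$$\mathbf E\exp\Big(\sum_i\int g_i\,dZ_i-\sum_i\int(e^{g_i}-1)\lambda_i\,dt\Big)\le1.\tag{5}$$

Put $h_k=\sup\{|h(t)|:t\ge0,\ |t-k|\le1\}$. Changing the unit of time leaves $V$, $K$ and $b\|h\|_1$ unchanged. By convergence of Riemann sums, we may therefore fix the unit, $\eta>0$ and $\varrho>r_W$ so that
$$\bar b\varrho<1,\qquad\text{where }\bar b=(1+\eta)b\sum_{k\ge0}h_k.$$
Let $n^k=Z(k+1)-Z(k)$ and $\Lambda^k=\int_k^{k+1}\lambda(t)\,dt$. Coordinatewise,
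$$|Y(t)|\le\sum_{l\le k}h_{k-l}n^l\qquad(k<t\le k+1).\tag{6}$$

Let $\Sigma_s(y)$ be the sum of the $s$ largest values $|y_i|$, and write $|y|_2$ for the unnormalised Euclidean norm. We work up to time $e^\Gamma$, where $\log N\le\Gamma\le CN$.

Call $y$ *tame* if
$$\Sigma_s(y)\le C\big(s\log(eN/s)+\Gamma\big)\qquad(1\le s\le N),$$
with $C$ independent of $N$ and of time. The $i$-th largest entry of a tame vector is at most $C\log(eN/i)+C\Gamma/i$. Hence, for any $s\ge0$,
$$y=y^{\rm top}+y'+y'',\qquad\|y'\|_{64}\le C,\qquad|y''|_2\le\frac{C\Gamma}{\sqrt{s+1}},\tag{7}$$
where $y^{\rm top}$ keeps the $s$ entries of largest modulus.

**Lemma 7.** *Whp the following hold for all $k\le e^\Gamma$ and $t\in(k,k+1]$.*

*(a) If $b=0$ or $d/\log N\to\infty$, then $n^k$ and $Y(t)$ are tame.*

*(b) If $d\le\log^2N$, then $n^k$ and $Y(t)$ have the form $y'+y''$, with $\|y'\|_{16}\le C$ and $|y''|_2\le C\Gamma\log N$.*

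*Proof.* Put $\Xi^k=(n^k-(1+\eta)\Lambda^k)_+$, and choose $\theta_1>0$ with $e^{\theta_1}-1=(1+\eta)\theta_1$. By (5), for each set $J$,
$$\mathbf P\Big(\theta_1\sum_{j\in J}\big(n_j^k-(1+\eta)\Lambda_j^k\big)>s\log\frac{eN}s+3\Gamma\Big)\le\Big(\frac{eN}s\Big)^{-s}e^{-3\Gamma}.$$
A union bound over $k$, $s$ and $|J|\le s$ shows that whp all the $\Xi^k$ are tame.

By (H3) and (6),
$$n^k\le(1+\eta)a\mathbf 1+\Xi^k+(1+\eta)b\sum_{l\le k}h_{k-l}An^l .$$
Iterating gives $n^k\le\sum_{r\ge0}\bar b^{\,r}A^r\Xi^{k,r}$, where each $\Xi^{k,r}$ is a convex combination of zero and the vectors $(1+\eta)a\mathbf 1+\Xi^l$. These combinations are uniformly tame. The remainder of the iteration vanishes by Lemma 6(d,e), or trivially if $b=0$.

A nonnegative matrix $P$ with row and column sums at most $c$ satisfies $\Sigma_s(Py)\le c\,\Sigma_s(y)$. With Lemma 6(d) and (6), this proves (a). For (b), apply (7) with $s=0$ to each $\Xi^{k,r}$, then use Lemma 6(e) and (6). ∎

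The history and the averaged profile of the network are
$$H(t)=\frac1N\sum_j\int_{(0,t]}\delta_{(s-t,x_j)}\,dZ_j(s),\qquad U(t)=u[H(t)].$$
As long as $H(t)\in\mathcal H_R$, we have $X(t)-U(t)=(A-\bar A)Y(t)+o(1)$ uniformly.

Call $\Gamma$ *admissible* if there are $R$ and $\delta_N\to0$ such that the stopping time
$$\sigma=\inf\{t:H(t)\notin\mathcal H_R\ \text{ or }\ \|X(t)-U(t)\|_1>\delta_N\}$$
exceeds $e^\Gamma$ whp. For $t<\sigma$ and $u\in\mathcal U$, we have $|\langle X-U,U-u\rangle|\le C\delta_N$. Therefore
$$\operatorname{dist}_2(X(t),\mathcal U)^2=\operatorname{dist}_2(U(t),\mathcal U)^2+\|X(t)-U(t)\|_2^2+o(1).\tag{8}$$

To measure bursts, set
$$s_0=\lceil L^4\rceil,\qquad\theta=L-6\log L,\qquad\zeta(s,t)=\Sigma_{s_0}\big(Z(t)-Z(s)\big),$$
with $Z=0$ at negative times.

**Proposition 8.**

*(a) If $b=0$ or $d\ge N^c$, then $\Gamma=vN$ is admissible for every $v>0$.*

*(b) Under the hypotheses of Theorem 2(i), every $\Gamma$ with $\log N\le\Gamma\le C\min(N,B_N)$ is admissible. For each fixed integer $M$, whp for all $t\le e^\Gamma$,*
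$$\max_i\lambda_i(t)\le CB_Ne^{-L},\tag{9}$$
$$\zeta(t-M,t)/K\le\Gamma/B_N+o(1),\tag{10}$$
$$\|X(t)-U(t)\|_2\le\zeta(t-M,t)/K+C\sum_{k\ge M}h_k+o(1).\tag{11}$$

*(c) If $d\le\log^2N$, then $\Gamma=\sqrt N/\log^2N$ is admissible, and $\sup_{t\le e^\Gamma}\|X(t)-U(t)\|_2\to0$ in probability.*

*Proof.* In each case Lemma 7 bounds $\|n^k\|_1$, which provides $R$.

**(a), case $b=0$.** The $n_j^k$ are dominated by independent Poisson variables of mean $a$. For such a variable $n$, $\exp(\frac12n\log^+n)$ is integrable. So for large $R_1$, whp
$$N^{-1}\sum_jn_j^k\log^+n_j^k\le R_1\qquad\text{for all }k\le e^{vN}.$$
Put $c_j=1+\deg^{\rm out}(j)/d$. By Lemma 6(b), $\|e^{zc}\|_2$ stays bounded as $N\to\infty$, for each fixed $z>0$.

For $|y|\le n^k$, split the coordinates according to whether $n^k_j\le d^{1/4}$. On the first part use Lemma 6(a). On the second use Young's inequality $zc_jn\le n\log n+e^{zc_j}$ and Cauchy–Schwarz. This gives
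$$\|(A-\bar A)y\|_1\le6d^{-1/4}+z^{-1}\Big(R_1+\|e^{zc}\|_2\sqrt{R_1d^{-1/4}}\Big).$$
Let $N\to\infty$ and then $z\to\infty$. Summing over time windows as in (6) finishes this case.

**(a), case $d\ge N^c$.** Call a sequence $s=s_N$ *light* if $N^{-1}\max_{k\le e^{vN}}\Sigma_s(n^k)\to0$ in probability. Trivially $0$ is light. We claim that if $s$ is light, then so is
$$s'=\big\lfloor\min\{(s+1)\sqrt d,\ N/\sqrt d\}\big\rfloor .$$

Split $Y=Y^{\rm top}+Y^{\rm rest}$, where $Y^{\rm top}$ keeps the $s$ largest entries. Then $\|Y^{\rm top}\|_1=o(1)$. Since $\|Y\|_1\le C$, we also have $|Y^{\rm rest}|_2\le CN/\sqrt{s+1}$ and $\|\bar AY\|_\infty\le C$. By Lemma 6(a,d),
$$\Sigma_{s'}(X)\le Cs'+o(N)+CN\sqrt{\frac{s'}{d(s+1)}}=o(N).$$
So whp $\Sigma_{s'}(\Lambda^k)\le\epsilon_NN$ for all $k\le e^{vN}$, for some deterministic $\epsilon_N\to0$.

Apply (5) with $g_i=\frac12\log(1/\epsilon_N)$ on a set of size $s'$ and one time window. The compensator is at most $\sqrt{\epsilon_N}N$. A union bound over at most $2^N$ sets and all windows gives, whp, $\Sigma_{s'}(n^k)\le2(v+3)N/\log(1/\epsilon_N)$. This proves the claim.

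After a bounded number of steps we reach a light $s$ with $s+1\ge N/\sqrt d$. The same splitting then gives $\|(A-\bar A)Y\|_1\le o(1)+Cd^{-1/4}$.

**(b).** Since $h\ge0$, only $u\ge0$ matters. If $\beta=0$, we may take $b=0$, and (9) is immediate. If $\beta>0$, all in-degrees are at most $2d$ and $K\asymp\sqrt{Nd}$. Tameness then gives
$$|X_i|\le C\big(\log(eN/d)+\Gamma/d\big)\le CB_N/d.$$
So $\lambda_i\le CL(K/d)^\beta=CB_Ne^{-L}$, which is (9).

On the event (9),
$$s_0e^\theta\max_i\lambda_i\le CK/L=o(K),\qquad N^{s_0}=e^{o(K)}.\tag{12}$$
Apply (5) with $g_i=\theta$ on a set of size $s_0$ and an interval of length $M+1$ with integer endpoints. A union bound gives $\theta\zeta(t-M,t)\le\Gamma+o(K)$ for all $t\le e^\Gamma$, whp. This implies (10). It also gives $\Sigma_{s_0}(Y)\le CK$ and $\Sigma_{s_0}(Y)=o(N)$.

Now apply (7) to $y=Y(t)$ with $s=s_0$. By Lemma 6(c), $\|(A-\bar A)y'\|_2\to0$. Under our hypotheses $(d+\log N)/\Delta\le CL$, so
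$$\|(A-\bar A)y''\|_2\le\frac{C\sqrt{d+\log N}}d\cdot\frac{KL}{\sqrt{Ns_0}}\le CL^{-1/2}.$$
Every column of $A$ has $L^2$ norm at most $\sqrt{\Delta/N}/d=1/(K\|h\|_\infty)$, and every column of $\bar A$ has norm at most $1/N$. Moreover,
$$\Sigma_{s_0}(Y(t))\le\|h\|_\infty\,\zeta(t-M,t)+CK\sum_{k\ge M}h_k .$$
Together these prove (11).

Finally, $\|(A-\bar A)y^{\rm top}\|_1\le(1+\Delta/d)\Sigma_{s_0}(Y)/N$. If $d\ge\log N$, this tends to zero because $\Delta/d$ is bounded. If $d<\log N$, it tends to zero because $K\le C\sqrt{N\log N}$ and $\Delta\le C\log N$. So $\Gamma$ is admissible.

**(c).** Lemmas 7(b) and 6(a,c) give $\|(A-\bar A)Y\|_2\le o(1)+C\Gamma(\log N)^{3/2}/\sqrt N=o(1)$. ∎

## 6. Excursions from the attractor

Fix an admissible $\Gamma$, and take $R$ large enough that $\mathcal A\subset\mathcal H_R$. The next lemma has two versions.

- In the *plain version*, $\phi_t=0$.
- In the *burst version*, we are in the setting of Proposition 8(b), we work on the event (9), and $\phi_t=\theta\,\zeta(t-M,t+T)/N$.

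The burst version shows that collective and burst costs add.

**Lemma 9.** *Fix $T,M,v,\eta>0$ and a sequence $t_N\to\infty$. Uniformly in $t_N\le t\le e^\Gamma-T$, the following holds on $\{t+T<\sigma\}$, outside an event of probability $e^{-N(v-o(1))}$. There is a control $p$ with*
$$S_T(H(t),p)+\phi_t\le v,\qquad\sup_{s\le T}D\big(H(t+s),H(t)^p_s\big)\le\eta .$$

*Proof.* Let $m$ be the empirical spike measure on $(t,t+T]$, shifted to start at time 0. It lies in a fixed weakly compact set $\mathcal M$ of measures. For $g\in C([0,T]\times I)$, define
$$F_g(\mu,m)=\int g\,dm-\int_0^T\!\!\int_I(e^g-1)f\big(x,u[\mu^m_s](x)\big)\,dx\,ds .$$
This is continuous on $\mathcal H_R\times\mathcal M$, because profiles converge boundedly at every time that is not an atom of the limiting measure. The variational formula for relative entropy gives $\sup_gF_g=S_T$.

Before $\sigma$, replacing $X$ by $U$, $f_t$ by $f$, and sums by integrals changes the compensator in (5) by $o(N)$. Hence
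$$\mathbf E\big[e^{N(F_g(H(t),m)+\phi_t)};\ t+T<\sigma\big]\le e^{o(N)}.\tag{13}$$
In the burst version, obtain (13) by adding $\theta\mathbf 1_{i\in J}\mathbf 1_{(t-M,t+T]}$ to the test function, summing over $|J|=s_0$, and using (12).

Consider the triples $(\mu,m,\phi\wedge v)$ for which no control as in the statement exists. We claim that their closure lies in $\{S_T+\phi\ge v\}$. Suppose $(\mu_n,m_n,\phi_n)\to(\mu,p,\phi)$ with $S_T(\mu,p)+\phi<v$. By Lemma 4(b), $S_T(\mu_n,p)+\phi_n<v$ for large $n$. Since $p$ has no atoms in time,
$$\sup_{s\le T}D\big((\mu_n)^{m_n}_s,(\mu_n)^p_s\big)\to0 .$$
So $p$ is a suitable control for large $n$, which proves the claim.

For any $\delta>0$, this compact closure is covered by finitely many open sets $\{F_g+\phi>v-\delta\}$. Apply Markov's inequality and (13) to each. ∎

The same proof works at $t=0$, with $f_t$ in place of $f$. With Lemma 4(c), it gives the law of large numbers on bounded time intervals. We can therefore fix integers $t_N\to\infty$, with $t_N\le N$, such that
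$$\sup_{t\le t_N}\Big(D(H(t),\bar\mu_t)+\|U(t)-\bar X_t\|_\infty\Big)\to0\quad\text{in probability}.\tag{14}$$

**Proposition 10 (confinement).** *Suppose $\limsup\Gamma/N<v<v_*$, and let $\chi>0$. Whp, for every $t\in[t_N,e^\Gamma/2]$ there is $v'\in[0,v]$ with $D(H(t),\mathcal R_{v'})\le\chi$. In the burst version, we may also require*
$$v'+\theta\,\zeta(t-M,t)/N\le v.$$

*Proof.* Choose $v_1\in(\limsup\Gamma/N,v)$, and take $R'$ and $\omega$ from Lemma 4 for $(R,v)$. By Lemma 5(a), after decreasing $\chi$, the compact set
$$\mathcal K=\{\mu\in\mathcal H_{R'}:D(\mu,\mathcal R_v)\le\chi\}$$
lies in $\mathcal B$. Choose $\eta\le\chi$ with $\omega(\eta)\le\min(\chi/2,v-v_1)$.

Consider a path of action $S\le v_1$ that starts in $\mathcal H_R$ within $\eta$ of $\mathcal A$. By Lemma 4(b), it stays within $\chi/2$ of $\mathcal R_{S+v-v_1}$. In particular it stays in $\mathcal K$.

Choose an integer $T_0$ such that $\Phi_{T_0}\mathcal K$ lies within $\eta/4$ of $\mathcal A$. By Lemma 4(c), choose $n$ such that paths from $\mathcal K$ of action at most $v_1/n$ follow the flow to within $\eta/4$ for time $T_0$. Among $n$ consecutive pieces of length $T_0$, one has action at most $v_1/n$. So our path is within $\eta/2$ of $\mathcal A$ at one of the times $T_0,\dots,nT_0$.

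Apply Lemma 9 with $T=nT_0$, action bound $v_1$ and precision $\eta/2$. By a union bound, whp its conclusion holds at every integer time in $[t_N,e^\Gamma/2]$. Suppose $D(H(t),\mathcal A)\le\eta$ at such a time. Then the desired conclusion holds throughout $[t,t+T]$, with $v'=S+v-v_1$. Moreover, $D(H(\cdot),\mathcal A)\le\eta$ again at an integer time in $(t,t+T]$. By (14), the induction starts at $t_N$. ∎

**Proposition 11 (reaching a target).** *Assume that $b=0$ or $d\ge N^c$, and let $O$ be open in $L^q$, $q\in\{1,2\}$. Let either $k_N=0$ and $\phi=0$, or $k_N\to\infty$ and $k_N\log k_N/N\to\phi<\infty$. Fix a neuron $j_0$ and numbers $0<s_1<s_2$.*

*Let $v>V(O)+\phi$. Suppose that $v<v_*$, or that $k_N=0$ and (E) holds. Then there is $\chi>0$ such that whp, at some time $t\in[t_N,e^{vN}]$ with $t<\sigma$:*

- *the $L^q$-ball of radius $\chi$ around $U(t)$ lies in $O$;*
- *neuron $j_0$ has fired at least $k_N-k_N^{2/3}$ times in $[t-s_2,t-s_1]$.*

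*Proof.* Take $\Gamma/N$ slightly larger than $v$; this is admissible by Proposition 8(a). If $v<v_*$, Proposition 10 confines $H$ whp, throughout $[t_N,e^{vN}]$, to a compact set $\mathcal K\subset\mathcal B\cap\mathcal H_R$. Under (E), take $\mathcal K=\mathcal H_R$.

By Lemmas 5(c,d) and 4(b) and compactness, there are $\delta,\chi>0$ and finitely many positive continuous controls with the following property. From each $\mu\in\mathcal K$, one of them has action below $v-\phi-2\delta$ and ends at a profile whose $2\chi$-ball lies in $O$. If $k_N\neq0$, take their durations larger than $s_2$.

Condition on the past at a time $t\ge t_N$ with $t<\sigma$ and $H(t)\in\mathcal K$. Select such a control $(T,p)$. Let $\mathbf Q$ be the law under which the neurons fire as independent Poisson processes on $(t,t+T]$, with rates $\tilde\lambda_i(t+s)=p(s,x_i)$. Give $j_0$ the extra rate $k_N/(s_2-s_1)$ on $[t+T-s_2,t+T-s_1]$. Since $k_N=o(N)$, computing means and variances gives
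$$\sup_{s\le T}\mathbf E_{\mathbf Q}\big\|U(t+s)-u[H(t)^p_s]\big\|_2\to0,\tag{15}$$
uniformly in the past.

Stop both laws at $\sigma\wedge(t+T)$. By Girsanov's formula for point processes [6], their relative entropy is
$$\mathrm{Ent}=\mathbf E_{\mathbf Q}\sum_i\int_t^{\sigma\wedge(t+T)}\ell(\tilde\lambda_i|\lambda_i)\,ds\le N\big(S_T(H(t),p)+\phi+o(1)\big).$$
The inequality uses (15), the bound $\|X-U\|_1\le\delta_N$, and Lipschitz continuity of $u\mapsto\ell(p|f_t(x,u))$. For the extra rate $z$ it uses $\ell(p+z|\lambda)\le\ell(p|\lambda)+z\log((p+z)/\inf f_t)$.

Let $G$ be the event that $\sigma\le t+T$ or that both conclusions hold at time $t+T$. By (15) and Chebyshev's inequality, $\mathbf Q(G)\to1$. The entropy inequality gives
$$\mathbf P(G\mid\mathcal F_t)\ge\exp\Big(-\frac{\mathrm{Ent}+\log2}{\mathbf Q(G)}\Big)\ge e^{-N(v-\delta)}.$$
There is time for $ce^{vN}$ consecutive trials. So whp one succeeds, unless $\sigma$ occurs or $H$ leaves $\mathcal K$. Both of these alternatives have vanishing probability. ∎

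In the diluted regime, the cheapest burst is produced by a chain of neurons, each exciting the next.

**Lemma 12 (bursts).** *Let $h\ge0$, let $f_t(x,u)\ge c(1+u)^\beta$ for $u\ge0$, and fix $\delta\in(0,\frac12)$. Fix a neuron $j_0$. If $\beta>0$, suppose there is an infinite walk $\cdots\to j_2\to j_1\to j_0$. Let $k_0\to\infty$ be integers, and put $L'=\log(k_0^{1-\beta}d^\beta)$. Then whp*
$$Y_{j_0}(t)\ge(1-\delta)\|h\|_\infty k_0\quad\text{for some }t\in\big[t_0,\ e^{(1+3\delta)k_0L'}\big].$$

*Proof.* Choose $0<\eta<t_1$ with $h\ge(1-\delta)\|h\|_\infty$ on $[t_1-\eta,t_1+\eta]$. Put $k_l=\lceil\delta^lk_0\rceil$. Let $l_0$ be the first index with $k_{l_0}=1$; if $\beta=0$, take $l_0=0$ instead.

For a small constant $c'$ and a time $s\ge t_0+l_0t_1$, define
$$I_l=(s-lt_1,\ s-lt_1+\eta],\qquad z_l=c'(k_l/d)^\beta .$$
Consider the event that $\pi_{j_l}(I_l\times[0,z_l])\ge k_l$ for all $0\le l\le l_0$.

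We always have $\lambda_{j_{l_0}}\ge z_{l_0}$. If $j_{l+1}$ fires $k_{l+1}\ge\delta k_l/2$ times in $I_{l+1}$, then $\lambda_{j_l}\ge z_l$ throughout $I_l$. By induction, on this event $j_0$ fires at least $k_0$ times in $I_0$. This gives the required bound at time $s+t_1$.

The boxes are disjoint, and a Poisson variable of mean $\lambda$ is at least $k$ with probability at least $e^{-\lambda}(\lambda/k)^k$. Since $z_l\le Ck_l$ and $k_l/z_l\le Ce^{L'}$, the event has probability at least
$$\exp\Big(-(L'+C)\sum_lk_l\Big)\ge\exp\big(-(1+2\delta)k_0(L'+C)\big).$$
It occupies a time interval of length $O(\log k_0)$. Independent repetitions finish the proof. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

By hypothesis or by Lemma 5(d), $V^-(O)\le V(O)\le v_*$. Let $0<v<v_1<v_2<V^-(O)$. By Proposition 8(a), $\Gamma=v_1N$ is admissible. The set $u[\mathcal R_{v_2}]$ is at positive $L^1$-distance from $O$. So Proposition 10 and (14) show that whp $X$ avoids $O$ on $[t_0,e^{vN}]$.

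The upper bound is Proposition 11 with $k_N=0$.

For the last statement, take $O=\{\operatorname{dist}_1(\cdot,\mathcal U)>\varepsilon\}$. Then $V_1(\varepsilon-)\le V^-(O)\le V(O)=V_1(\varepsilon+)$. ∎

### Proof of Theorem 2

We may take $\delta$ small and, passing to subsequences, assume $B_N/N\to\kappa\in[0,\infty]$. Under the hypotheses of (i), whp there is no exit during $[t_0,t_N]$. This follows from (14) and Proposition 8(b) with $\Gamma=\log N$.

**Case $\kappa=0$.** Since $V_2(r)>0$ for $r>0$, we have $E_N(\varepsilon)\sim\varepsilon B_N$.

For (i), take $\Gamma=(1-\delta)\varepsilon B_N=o(N)$. Proposition 10 applies with arbitrarily small $v$. By Lemma 5(b), $\operatorname{dist}_2(U(t),\mathcal U)\to0$ uniformly on $[t_N,e^\Gamma/2]$, in probability. By (10) and (11), with $M$ large, whp $\|X-U\|_2\le(1-\delta/2)\varepsilon$ on this interval. So there is no exit before $e^\Gamma/2$.

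For (ii), let $j_0$ have out-degree $\Delta$. If $\beta>0$, every neuron has an in-neighbour by Lemma 6(d), so an infinite backward walk exists. Apply Lemma 12 with $k_0=\lceil(1+3\delta)\varepsilon K\rceil$; here $L'=L+O(1)$.

At the resulting time, the restriction of $X$ to the targets of $j_0$ has $L^2$ norm at least $(1-\delta)(1+3\delta)\varepsilon>\varepsilon$. Since $\kappa=0$ forces $\Delta=o(N)$, every $u\in\mathcal U$ has norm $o(1)$ on that set. So whp $\log\tau_2\le(1+C\delta)\varepsilon B_N$.

**Case $\kappa>0$.** Now $d\ge cN/\log^2N$ and $L\sim\log K\sim\log N$. Moreover $E_N/N\to v_0\in(0,v_*)$, where
$$v_0=\inf_{0\le r\le\varepsilon}\big\{V_2(r)+\kappa\sqrt{\varepsilon^2-r^2}\big\}\ \text{ if }\kappa<\infty,\qquad v_0=V_2(\varepsilon)\ \text{ if }\kappa=\infty.$$

For (i), take $\Gamma=(1-2\delta)v_0N$ and $v=(1-\delta)v_0$. Write $r=\operatorname{dist}_2(U(t),\mathcal U)$ and $z=\|X(t)-U(t)\|_2$. Fix $\chi>0$. The burst version of Proposition 10, together with (11) for large $M$, gives whp
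$$V_2\big((r-\chi)_+\big)+(1-o(1))\frac{B_N}N(z-\chi)_+\le v\qquad\text{for all }t\in[t_N,e^\Gamma/2].\tag{16}$$
By (8), an exit requires $r^2+z^2\ge\varepsilon^2-o(1)$.

- If $\kappa<\infty$, the left side of (16) is then at least $v_0-C\sqrt\chi-o(1)$.
- If $\kappa=\infty$, then (16) forces $z\le2\chi$, and hence $V_2(\varepsilon-4\chi)\le v$.

Both are impossible for small $\chi$; in the second case we use continuity of $V_2$ at $\varepsilon$.

For (ii) with $\kappa=\infty$, apply Proposition 11 with $O=\{\operatorname{dist}_2(\cdot,\mathcal U)>\varepsilon\}$ and $k_N=0$, then use (8).

For (ii) with $\kappa<\infty$, fix $v\in(v_0,v_*)$. Choose $r\in[0,\varepsilon]$ and $z>\sqrt{\varepsilon^2-r^2}$ with $V_2(r)+\kappa z<v$. Apply Proposition 11 with
$$O=\{\operatorname{dist}_2(\cdot,\mathcal U)>r-\eta\},\qquad k_N=zK,\qquad\phi=\kappa z.$$
Take $j_0$ of out-degree $\Delta$, and choose $[s_1,s_2]$ on which $h\ge(1-\eta)\|h\|_\infty$. Since $\Delta=o(N)$ and $U$ is bounded, at the resulting time $\|X-U\|_2\ge(1-\eta)z-o(1)$. By (8), this is an exit if $\eta$ is small. So $\tau_2\le e^{vN}$ whp.

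**Part (iii).** The upper bound is (ii) with $\beta=0$. For $d>\log^2N$, the lower bound follows from (i) with $\beta=1$, because $E_N\ge c\min(N,\sqrt{Nd}\log d)$. For $d\le\log^2N$, combine Proposition 8(c), Proposition 10, Lemma 5(b) and (14). They give $\log\tau_2\ge\Gamma-\log2$. The proof of Proposition 8(c) also allows $\Gamma=2\sqrt N/\log^2N$, which yields the stated bound. ∎

### Proof of Corollary 3

Take $w$ from (2), with $b\|h\|_1\varrho<1$. The map $p\mapsto f(\cdot,\|h\|_1T_Wp)$ is a contraction of $L^1(w\,dx)$. Let $p_*$ be its fixed point, and put $X_\infty=\|h\|_1T_Wp_*$.

Let $e(t)$ be the supremum, over initial histories in $\mathcal H_R$, of the $L^1(w\,dx)$-distance between $p_*$ and the zero-action control at time $t$. It is bounded by Lemma 4(a), and
$$e(t)\le b\varrho\int_0^th(t-s)e(s)\,ds+o(1).$$
Taking upper limits gives $e(t)\to0$. The same argument applies to $\bar\mu_t$. So the stationary history $p_*(x)\,ds\,dx$ is an attractor, with $\mathcal B=\mathcal H$ and $v_*=\infty$. Regular values of $\varepsilon$ are therefore dense, and by monotonicity it suffices to consider them.

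If $d\to\infty$, Theorem 2(iii) gives stability up to $\exp(N^{1/2-\delta})$. Suppose instead that $d\le C$ along a subsequence. Each neuron then has no in-neighbour with probability at least $e^{-2C}$, independently. Almost surely, a positive fraction of the neurons in each interval have $X_i\equiv0$. Since $X_\infty$ is continuous and nonzero, $\|X(t)-X_\infty\|_2\ge c>0$ at all times. This proves (a).

If $\liminf\rho_N\log^2N>0$, Theorem 2(i) with $\beta=1$ gives $\tau_2\ge e^{cN}$ whp. If $d\to\infty$ and $\rho_N\log^2N\to0$ along a subsequence, Theorem 2(iii) gives $\log\tau_2\le CN\sqrt{\rho_N}\log N=o(N)$ along it. Together with (a), this proves (b). ∎

## 8. Remarks on the hypotheses

**Rates that may vanish.** The paper [1] allows $f\ge0$. The "if" parts of Corollary 3 remain true in that case. Sections 4 and 5, Lemma 4(a,c) and estimate (13) do not use the lower bound on $f$. By Lemma 4(c), deviating from the flow by $\eta$ in bounded time costs at least some $c>0$. The covering argument of Lemma 9 then excludes such deviations up to time $\min(e^\Gamma,e^{cN/2})/2$. The argument of Lemma 5(b) keeps $H$ near $\mathcal A$, and Proposition 8 controls $X-U$.

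**Unbounded rates in Theorem 1.** Some restriction on $d$ is necessary. Take the subcritical linear model with $h\ge0$, $W\equiv1$ and $1\ll d\le\sqrt{\log N}$. Among the first half of the neurons, let $j_0$ have the most targets in the second half. With probability tending to one over the graph, it has $\Delta'\ge\frac12\log N/\log\log N$ such targets and lies in the giant strong component of the first half [12]. Lemma 12 with $k_0=\lceil CNd/\Delta'\rceil$ then gives $\log\tau_1=O(Nd\log d/\Delta')=o(N)$.

**What remains open.** For unbounded rates, we have not determined the sharp $L^1$ exponent when $d=N^{o(1)}$, or the sharp $L^2$ constant when $d=O(\log N)$.
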